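# Closed character formulas and wall-crossing for the discrete series of affine Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru, Kato and Kato computed the discrete series characters of affine Hecke algebras of classical type by a double induction, based on a wall-crossing formula in the parameters. We replace the induction by a closed determinantal formula in the Grothendieck group, valid for all central characters. We also prove a wall-crossing theorem for every root system: the limits of a family of discrete series from two opposite chambers differ by the determinant character of the analytic R-group. This answers two questions of Ciubotaru and Opdam.

## 1. Introduction

### 1.1 Previous results

For affine Hecke algebras of classical type, Ciubotaru, Kato and Kato [CKK] proved the following.

- Limits of discrete series at critical parameters are irreducible (Theorem A).
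- The limits from the two sides of a critical parameter agree up to sign and explicit induced terms (Theorem B). This gives an algorithm for characters, by induction on both the rank and the parameter.
- The constant in the Opdam–Solleveld formula for formal degrees is ±1 (Theorem C, deduced from Theorem B).

Ciubotaru and Opdam [CO] then determined the constants and signs in the formal degrees for all types, so that half of the problem is finished.

On the character side, [CO] constructs limits of discrete series along algebraic curves and leaves two questions open (end of §1 there). Is the limit independent of the curve? How are the limits from opposite chambers related, in terms of the analytic R-group?

The explicit character formulas that I know of are partial.

- Ciubotaru and Trapa [CT] give Weyl group characters on elliptic classes.
- Waldspurger [Wa] and La [La], using Shoji's functions, give Weyl group multiplicities in classical types at geometric parameters.
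- For classical $p$-adic groups, Jacquet modules are known in closed form for special families [MT], and can be computed recursively for tempered representations [At1].
- Atobe [At2] gives a determinantal formula for ladder representations.

### 1.2 What is new

- **Theorem 1** computes a truncated duality operator $\mathsf D$ on the whole Grothendieck group, for every root system and all positive parameters.
- **Theorem 2** extends the wall-crossing theorem of [CKK] to all root systems and to faces of any codimension. It answers both questions of [CO].
- **Theorem 3** replaces the algorithm of [CKK] by a closed formula for the full character of every discrete series of the three-parameter algebra of type $C_n$, and of its limits at critical parameters.
- **Corollary 4** deduces formulas for all weight multiplicities, the Weyl group character and the dimension.

To my knowledge these results are new, with two qualifications. The Weyl group part of Corollary 4 computes multiplicities that [Wa, La] describe differently at geometric parameters. The signs in Theorem 3 were obtained in another form in [CO].

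The formulas are alternating sums; no cancellation-free rule is claimed.

The operator $\mathsf D$ is modelled on Arthur's truncation [Ar1] and on Aubert's duality [Au], of which Mœglin [Mo] used truncated forms. The proof of Theorem 1(b) adapts Arthur's virtual characters [Ar2] and Herb's supertemperedness [He]. The matrix factorization in §5 is of Harder–Narasimhan type, as in [Re].

## 2. Notation and quoted results

Let $(X,R,Y,R^\vee,F)$ be a semisimple based root datum with Weyl group $W$. Put $\widetilde W=X\rtimes W$ and $E=X\otimes\mathbb R$.

Let $\mathcal Q$ be the real vector space of conjugation-invariant functions $k$ on the simple affine reflections. The affine Hecke algebra $\mathcal H=\mathcal H_k$ has basis $N_w$ ($w\in\widetilde W$), with $(N_s-e^{k_s})(N_s+e^{-k_s})=0$. All modules are finite dimensional, and $K(\mathcal H)$ is their Grothendieck group.

A *weight* of a module is a generalized eigenvalue $t\in\mathrm{Hom}(X,\mathbb C^\times)$ of the Bernstein elements $\theta_x$. Its *exponent* is $\nu_t=\log|t|\in E^*$. We write $\mathrm{ch}\,V=\sum_t m_V(t)[t]$ for the sum of the weights with multiplicity.

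For $P\subset F$, let $\mathcal H^P$ be the parabolic subalgebra generated by the $\theta_x$ and the $N_{s_\alpha}$, $\alpha\in P$. Restriction to it is $r_P$. Induction to $\mathcal H^Q$ is $i_P^Q$, and $i_P=i_P^F$. Induction is left adjoint to restriction. For $J\subset Q\subset F$ put
$$E^J=\{x\in E:\langle x,\alpha^\vee\rangle=0\ \ \forall\alpha\in J\},$$
$$C_J^Q=\{x\in E^J:\langle x,\alpha^\vee\rangle>0\ \ \forall\alpha\in Q\setminus J\}.$$
Then $C_J:=C_J^F$ is the open cone spanned by the fundamental weights $\varpi_\alpha$, $\alpha\notin J$.

For $Z\subset E^J$ and an $\mathcal H^Q$-module $V$, let $V[Z]$ be the sum of the generalized weight spaces with $\nu_t\ge0$ on $Z$. This condition is $W_J$-invariant, so $V[Z]$ is a direct summand of $r_JV$. In particular, $V[E^J]$ is the part where $\nu_t$ vanishes on $E^J$.

An $\mathcal H^P$-module is *tempered* if its exponents lie in $\sum_{\alpha\in P}\mathbb R_{\le0}\alpha^\vee$. It is a *discrete series* if it is irreducible and its exponents lie in $\sum_{\alpha\in P}\mathbb R_{<0}\alpha^\vee$. Discrete series are unitary.

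We write $V_j\to V$ if the parameters converge and, in suitable bases, the matrices of the generators converge.

We use the following published results.

**(F1) Mackey formula** [CH, §4]. On Grothendieck groups,
$$r_P\,i_Q=\sum_{w\in{}^PW^Q} i^P_{wJ}\circ w\circ r_J,\qquad J=Q\cap w^{-1}P,$$
where ${}^PW^Q$ is the set of minimal double coset representatives. Also $i_{wJ}\circ w=i_J$ whenever $J,wJ\subset F$.

**(F2) Langlands classification** [So, §2.2]. The group $K(\mathcal H)$ is spanned by the irreducible tempered modules and the non-tempered standard modules. The latter have the form $i_QU$, where $U$ is irreducible and its exponents do not vanish on $E^Q$.

**(F3) R-groups** [DO1, DO2]. Let $\omega$ be a discrete series of $\mathcal H^P$. Then $i_P\omega$ is tempered and semisimple. Every irreducible tempered module $\pi$ is a summand of some $i_P\omega$, with $(P,\omega)$ unique up to $W$-conjugacy. We call $d(\pi)=|F\setminus P|$ its *corank*.

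If $wP\subset F$, there is an isomorphism $A_w:i_P\omega\to i_{wP}(w\omega)$. Up to nonzero scalars, these operators are multiplicative in $w$ and compatible with induction in stages.

Put $W_\omega=\{w:wP=P,\ w\omega\cong\omega\}$, which acts faithfully on $E^P$. The subgroup $W_\omega^0$ on which $A_w$ is scalar is a reflection group on $E^P$. The R-group $\mathfrak R_\omega$ is the stabilizer in $W_\omega$ of a chamber of $W^0_\omega$. The $A_r$, $r\in\mathfrak R_\omega$, form a basis of $\mathrm{End}(i_P\omega)$. Hence
$$i_P\omega=\bigoplus_\rho\rho\otimes\pi_\rho,$$
where $\rho$ runs over the irreducible modules of this twisted group algebra. The same statements hold with any $\mathcal H^L$ in place of $\mathcal H$.

**(F4) Non-nesting** ([Op]; see [OS2, Theorems 2.46, 2.47]). An irreducible tempered module with the central character of a discrete series is itself a discrete series.

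**(F5) Elliptic classes** ([OS1, Ch. 3]; [CO, §§1–2]). Scaling the parameters to $k=0$ gives a homomorphism $\ell$ from $K(\mathcal H_k)$ to the Euclidean lattice of elliptic characters of $\widetilde W$. It kills properly induced modules and sends the discrete series to an orthonormal set.

The class $\ell(V)$ is determined by the restrictions of $V$ to the finite-dimensional semisimple parahoric subalgebras. These restrictions are rigid, so $V_j\to V$ implies $\ell(V_j)=\ell(V)$ for large $j$.

**(F6) Families** ([OS2]; [CO, Theorem 1.1]). There is a finite orthonormal set $\mathcal B$ such that every discrete series of every $\mathcal H_k$ has class $\pm b$ for some $b\in\mathcal B$.

The $k$ for which $\pm b$ occurs form the complement $\mathcal Q_b$ of finitely many hyperplanes. Call the corresponding discrete series $\delta_b(k)$. Its character is continuous in $k$, and on each chamber $\mathcal C$ of $\mathcal Q_b$ we have $\ell(\delta_b(k))=\epsilon(\mathcal C)\,b$ for a fixed sign $\epsilon(\mathcal C)$. Its central character is $Wt_b(k)$, where $t_b(k)=s\exp\xi(k)$ with $s$ unitary and $\xi$ real linear.

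## 3. The truncated duality

Define $\mathsf D:K(\mathcal H)\to K(\mathcal H)$ by
$$\mathsf DV=\sum_{P\subset F}(-1)^{|F\setminus P|}\,i_P\big(V[C_P]\big).$$
For a summand $\pi=\pi_\rho$ of $i_P\omega$, put $\pi^\sharp=\pi_{\rho\otimes\det}$, where $\det$ is the determinant of $\mathfrak R_\omega$ on $E^P$.

**Theorem 1.**

(a) $\mathsf D$ kills every non-tempered standard module.

(b) $\mathsf D\pi=(-1)^{d(\pi)}\pi^\sharp$ for every irreducible tempered $\pi$.

(c) Suppose all composition factors of $V$ have the central character of a discrete series. Then
$$\mathsf DV=\sum_{\delta}\langle\ell(\delta),\ell(V)\rangle\,\delta,$$
the sum being over the discrete series.

(d) Put $D(t)=\{\alpha\in F:\nu_t(\varpi_\alpha)\ge0\}$ and $\mathrm{Des}(w)=\{\alpha\in F:w\alpha<0\}$. For every $V$,
$$\mathrm{ch}\,\mathsf DV=\sum_t m_V(t)(-1)^{|D(t)|}\sum_{\mathrm{Des}(w)=D(t)}[wt].$$

**Lemma 3.1.** For every $\mathcal H^Q$-module $U$,
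$$\mathsf D\,i_QU=\sum_{J\subset Q}(-1)^{|F\setminus J|}\,i_J\big(U[C_J^Q]\big).$$

*Proof.* The disjoint union of the cones $C_J^Q$, $J\subset Q$, is a fundamental domain for $W_Q$. The map $(P,w)\mapsto C=w^{-1}C_P$, with $w\in{}^PW^Q$, is a bijection onto the facets of the root hyperplane arrangement that lie in this domain. The facet $C$ lies in $C_J^Q$ for $J=Q\cap w^{-1}P$.

Since $W_P$ fixes $C_P$ pointwise, $(i^P_{wJ}\,w\,r_JU)[C_P]=i^P_{wJ}\,w\,(U[C])$. So (F1) gives
$$\mathsf D\,i_QU=\sum_{J\subset Q}\ \sum_{C\subset C_J^Q}(-1)^{\dim C}\,i_J\big(U[C]\big).$$

Let $\nu$ be a linear form and $Z$ a nonempty relatively open polyhedral cone. The compactly supported Euler characteristic
$$\chi_c(Z\cap\{\nu\ge0\})=\chi_c(Z)-\chi_c(Z\cap\{\nu<0\})$$
equals $(-1)^{\dim Z}$ if $\nu\ge0$ on $Z$, and $0$ otherwise. By additivity of $\chi_c$,
$$\sum_{C\subset C_J^Q,\ \nu|_C\ge0}(-1)^{\dim C}=\begin{cases}(-1)^{|F\setminus J|}&\text{if }\nu\ge0\text{ on }C_J^Q,\\0&\text{otherwise.}\end{cases}$$
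Decompose $r_JU$ according to the restriction of the exponent to $E^J$, and apply this identity to each summand. ∎

*Proof of Theorem 1(a).* Each $C_J^Q$ is stable under translation by $E^Q$. A linear form that is nonnegative on it therefore vanishes on $E^Q$. So for $U$ as in (F2), every term in Lemma 3.1 is zero.

*Proof of (c).* Standard modules have central characters. By (F2) and (F4), $V$ is a sum $\sum a_\delta\delta$ plus a combination of non-tempered standard modules. For a discrete series, $\delta[C_P]=0$ unless $P=F$, so $\mathsf D\delta=\delta$. By (a), $\mathsf DV=\sum a_\delta\delta$. By (F5), $a_\delta=\langle\ell(\delta),\ell(V)\rangle$.

*Proof of (d).* We have $\mathrm{ch}\,i_PU=\sum w\,\mathrm{ch}\,U$, summed over the $w$ with $\mathrm{Des}(w)\subset F\setminus P$. A weight $t$ of $V$ belongs to $V[C_P]$ exactly when $F\setminus P\subset D(t)$. So the pair $(w,t)$ contributes $[wt]$ with coefficient
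$$m_V(t)\sum_{\mathrm{Des}(w)\subset S\subset D(t)}(-1)^{|S|}.$$
The sum vanishes unless $\mathrm{Des}(w)=D(t)$, and then it is $(-1)^{|D(t)|}$.

*Proof of (b).* For an endomorphism $A$ of a module $I$, with generalized eigenspaces $I_a$, put $\Theta(I,A)=\sum_a a\,[I_a]$ in the complexified Grothendieck group. This construction commutes with exact functors. For $r\in\mathfrak R_\omega$ put
$$\Theta_r=\Theta(i_P\omega,A_r)=\sum_\rho\mathrm{tr}\,\rho(A_r)\,\pi_\rho .$$
The functions $r\mapsto\mathrm{tr}\,\rho(A_r)$ are linearly independent. So it suffices to prove
$$\mathsf D\Theta_r=(-1)^{|F\setminus P|}\det(r)\,\Theta_r. \tag{1}$$

*Step 1: reduction to a parabolic subalgebra.* The fixed space $Z$ of $r$ in $E^P$ is an intersection of root hyperplanes. Take a generic $x\in Z$ and a generic $y\in E^P$ close to $x$. Choose $u\in W$ with $uy$ dominant and $uP$ positive. Then $uP\subset F$, and $uZ=E^L$ for some $L\supset uP$.

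Transporting everything by $A_u$, we may assume $Z=E^L$, so that $r\in W_L$. The element $r$ still stabilizes some open chamber of $W_\omega^0$.

By averaging, $r$ fixes a point of that chamber. This point lies in $E^L$, so $W^0_\omega\cap W_L=1$. Put
$$I=i_P^L\omega,\qquad \Gamma=W_\omega\cap W_L,\qquad \mathcal E=\mathrm{End}(I).$$
By (F3), the $A_g$, $g\in\Gamma$, form a basis of $\mathcal E$. With compatible normalizations, $\Theta_r=i_L\Theta(I,A_r)$.

*Step 2: for $J\subset L$, the $\mathcal H^J$-module $N=I[E^J]$ is semisimple.* Apply (F1) inside $\mathcal H^L$. The exponents of $\omega$ are strictly negative combinations of the coroots of $P$, and these coroots are nonnegative on $w^{-1}C_J$. So such an exponent vanishes on $w^{-1}C_J$ exactly when $wP\subset J$. Hence $N$ has the same composition factors as the semisimple module
$$M=\bigoplus_{w}M_w,\qquad M_w=i_{wP}^J(w\omega),$$
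where $w$ runs over the elements of ${}^JW^P\cap W_L$ with $wP\subset J$.

The same formula with $wP$ in place of $J$ gives $[r_{wP}I:w\omega]=|\Gamma|$. By adjunction,
$$\dim\mathrm{Hom}(M_w,M)\le[r_{wP}M:w\omega]\le[r_{wP}I:w\omega]=|\Gamma|,$$
$$\dim\mathrm{Hom}(M_w,N)=\dim\mathrm{Hom}(i^L_{wP}(w\omega),I)=|\Gamma|.$$
Thus $\dim\mathrm{Hom}(M,\mathrm{soc}\,N)\ge\dim\mathrm{Hom}(M,M)$. Since $\mathrm{soc}\,N$ embeds in $M$, it is isomorphic to $M$. So $N$ is semisimple.

*Step 3: $\Theta(N,A_r)=0$ if $J\ne L$.* By Step 2, the coefficient of an irreducible $\psi\subset M_w$ in $\Theta(N,A_r)$ is the trace of $A_r$ on $\mathrm{Hom}(\psi,N)=\mathrm{Hom}(i_J^L\psi,I)$.

Choose an idempotent of $\mathrm{End}(M_w)$ with image $\psi$. Induce it to $\mathcal H^L$ and conjugate by $A_w$. By (F3), the result is an idempotent $e$ in the span $\mathcal E'$ of the $A_g$ with $g\in\Gamma':=\Gamma\cap w^{-1}W_Jw$. Then
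$$\mathrm{Hom}(i_J^L\psi,I)\cong\mathcal Ee=\bigoplus_{g\in\Gamma/\Gamma'}A_g\,\mathcal E'e .$$
The operator $A_r$ permutes these summands. Its trace is therefore zero unless $r$ is $\Gamma$-conjugate into $\Gamma'$. But $\Gamma'$ fixes the subspace $w^{-1}E^J\subset E^P$, whose dimension exceeds that of the fixed space $E^L$ of $r$. So the trace is zero.

*Step 4.* Since $I$ is tempered, its exponents are $\le0$ on $C_J^L$. Hence $I[C_J^L]=I[E^J]$. Lemma 3.1 and Step 3 give $\mathsf D\Theta_r=(-1)^{|F\setminus L|}\Theta_r$. Finally, $r$ is orthogonal on $E^P$ with fixed space $E^L$, so $\det(r)=(-1)^{|L\setminus P|}$. This proves (1). ∎

## 4. Wall-crossing in all types

Fix $b\in\mathcal B$, a chamber $\mathcal C$ of $\mathcal Q_b$, and a point $k_0\in\overline{\mathcal C}$. Choose $u$ with $k_0+u\in\mathcal C$. The *opposite chamber* $\mathcal C'$ is the one containing $k_0+zu$ for small $z<0$.

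**Theorem 2.**

(a) As $k\to k_0$ in $\mathcal C$, in any manner, the character of $\delta_b(k)$ converges to the character of a semisimple tempered $\mathcal H_{k_0}$-module $\pi(\mathcal C)$.

(b) In $K(\mathcal H_{k_0})$,
$$\pi(\mathcal C')=\epsilon(\mathcal C)\epsilon(\mathcal C')\sum_{P\subset F}(-1)^{|F\setminus P|}\,i_P\big(\pi(\mathcal C)[E^P]\big).$$

(c) If $\pi(\mathcal C)=\bigoplus_i\pi_i$ with $\pi_i$ irreducible, then
$$\pi(\mathcal C')\cong\bigoplus_i\pi_i^\sharp .$$
Moreover $(-1)^{d(\pi_i)}=\epsilon(\mathcal C)\epsilon(\mathcal C')$ for every $i$.

Part (a) answers the first question of [CO], and part (c) the second. Part (b) writes $\pi(\mathcal C')\mp\pi(\mathcal C)$ as a sum of properly induced terms, as Theorem B of [CKK] does in classical types.

*Proof.* (a) The dimension $p$ of $\delta_b(k)$ is constant on $\mathcal C$. In orthonormal bases, the matrices of the generators are bounded for $k$ near $k_0$. So every sequence $k_j\to k_0$ in $\mathcal C$ has a subsequence along which the modules converge.

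Each such limit is unitary, hence semisimple. It is tempered, has dimension $p$, and has central character $Wt_b(k_0)$. There are only finitely many such modules up to isomorphism, so the set of limit characters is finite.

This set is the intersection, over the balls $B$ around $k_0$, of the closures in $\mathbb C^{\widetilde W}$ of
$$\{\text{character of }\delta_b(k):k\in\mathcal C\cap B\}.$$
These closures are nested and compact. They are connected because $\mathcal C\cap B$ is convex. So their intersection is connected, and being finite it is a single point.

(b) Put $\pi=\pi(\mathcal C)$ and $k(z)=k_0+zu$. We first continue the family across $k_0$, as a family of modules that need not be tempered.

Choose $z_j\downarrow0$ with $\delta_b(k(z_j))\to\pi$. After passing to a subsequence, there are fixed $w_1,\dots,w_p\in W$ such that the weights of $\delta_b(k(z_j))$ are $t_1(z_j),\dots,t_p(z_j)$, where $t_i(z)=w_i\,t_b(k(z))$. Both $t_i(z)$ and $\mathcal H_{k(z)}$ make sense for complex $z$.

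Let $\mathcal Z$ be the complex analytic set of pairs $(z,V)$, where $V$ is an $\mathcal H_{k(z)}$-module structure on $\mathbb C^p$ satisfying
$$\mathrm{tr}(\theta_x\mid V)=\sum_it_i(z)(x)\quad\text{for all }x\in X.$$
This condition says that the weights of $V$ are the $t_i(z)$.

The point $(0,\pi)$ lies in the closure of $\mathcal Z\setminus\{z=0\}$. By the curve selection lemma, there is a holomorphic disc in $\mathcal Z$ through $(0,\pi)$ on which $z$ is not constant. By the open mapping theorem, $z$ takes small negative values arbitrarily near the centre of this disc. We obtain real numbers $z_j'\uparrow0$ and $\mathcal H_{k(z'_j)}$-modules $V_j\to\pi$ with weights $t_i(z'_j)$.

By (F5), $\ell(V_j)=\ell(\pi)=\epsilon(\mathcal C)b$ for large $j$. The composition factors of $V_j$ have the central character of $\delta_b(k(z'_j))$. So Theorem 1(c) gives
$$\mathsf DV_j=\epsilon(\mathcal C)\epsilon(\mathcal C')\,\delta_b(k(z_j')). \tag{2}$$

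We now pass to the limit in (2). For real $z$, the function $f_{i,\alpha}(z)=\nu_{t_i(z)}(\varpi_\alpha)$ is affine, and it is negative at every $z_j>0$. There are two possibilities:

- $f_{i,\alpha}(0)<0$, and then $f_{i,\alpha}$ is negative near $0$;
- $f_{i,\alpha}(0)=0$, and then $f_{i,\alpha}(z)>0$ for $z<0$.

So for large $j$, $f_{i,\alpha}(z_j')\ge0$ if and only if $f_{i,\alpha}(0)\ge0$. Hence $V_j[C_P]$ and $\pi[C_P]$ are cut out by the same set of indices $i$.

At $z=0$, the weights with these indices are distinct from the remaining weights. So the corresponding spectral projectors converge, and $V_j[C_P]\to\pi[C_P]$. Induction preserves convergence. Therefore (2) and part (a) give
$$\mathsf D\pi=\epsilon(\mathcal C)\epsilon(\mathcal C')\,\pi(\mathcal C').$$
Since $\pi$ is tempered, $\pi[C_P]=\pi[E^P]$. This proves (b).

(c) By Theorem 1(b),
$$\pi(\mathcal C')=\epsilon(\mathcal C)\epsilon(\mathcal C')\sum_i(-1)^{d(\pi_i)}\pi_i^\sharp.$$
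The map $\sharp$ preserves the corank, so no terms cancel. The left side is a true module, so every sign is $+$. ∎

## 5. The closed formula in classical types

### 5.1 Statement

Fix $q>1$ and $m_+,m_-\in\mathbb R$. Let $\mathcal H_n$ be the algebra $\mathbb H_n(q,q^{m_+},q^{m_-})$ of [CKK]. It has generators $N_0,\dots,N_n$ of affine type $C_n$, with
$$(N_i-q_i^{1/2})(N_i+q_i^{-1/2})=0,\qquad q_0=q^{m_-},\quad q_n=q^{m_+},\quad q_i=q\ \ (0<i<n).$$
Here $X=\mathbb Z^n$, and $\varpi_i$ is a positive multiple of $e_1+\dots+e_i$. The Bernstein elements are
$$\theta_1=N_0N_1\cdots N_{n-1}N_nN_{n-1}\cdots N_1,\qquad \theta_{i+1}=N_i^{-1}\theta_iN_i^{-1}.$$
The other classical types are obtained from $\mathcal H_n$ as in [CKK, §2.2]. For $\eta\in\{+,-\}$ put
$$\mu_\eta=(m_++\eta\, m_-)/2 .$$

Let $\mathcal H_l^A$ be the affine Hecke algebra of $GL_l$ with parameter $q$. Under induction, $\mathscr R=\bigoplus_lK(\mathcal H_l^A)$ is a commutative ring. It acts on $\bigoplus_nK(\mathcal H_n)$ by induction, written $\rtimes$.

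**Segments.** If $y-x=l$ is a positive integer, let $\Delta_\eta(x,y)$ be the one-dimensional Steinberg module of $\mathcal H^A_l$, with $N_i=-q^{-1/2}$ and weight $(\eta q^{-y+1/2},\dots,\eta q^{-x-1/2})$. Put $\Delta_\eta(x,x)=1$, and $\Delta_\eta(x,y)=0$ for $y<x$. Define
$$\Delta_\eta^{\le}(x,y)=\begin{cases}\Delta_\eta(x,y)&\text{if }x=y\text{ or }x+y\le0,\\0&\text{otherwise.}\end{cases}$$

**Beads and holes.** Let $\lambda=(\lambda^+,\lambda^-)$ be a bipartition, and denote conjugate partitions by primes. The *content* of the box $(i,j)$ of $\lambda^\eta$ is $\mu_\eta+j-i$. Let $c(\lambda)$ be the sum of all contents. The *beads* and *holes* of $\lambda^\eta$ are
$$x_i^\eta(\lambda)=\mu_\eta+\lambda_i^\eta-i+\tfrac12,\qquad y_j^\eta(\lambda)=\mu_\eta-(\lambda^\eta)'_j+j-\tfrac12\qquad(i,j\ge1).$$
They partition $\mu_\eta+\frac12+\mathbb Z$. The box $(i,j)$ lies in $\lambda^\eta$ exactly when $y_j^\eta<x_i^\eta$. Adding a box of content $c$ moves a bead from $c-\frac12$ to $c+\frac12$.

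Call a box *balanced* if $x_i^\eta+y_j^\eta=0$; its hook is then balanced in the sense of [CKK]. Let $h(\lambda)$ be the number of balanced boxes, and put
$$\varepsilon_\lambda=(-1)^{\#\{\text{boxes of }\lambda\ :\ x_i^\eta+y_j^\eta\le0\}}.$$

**Tableau modules.** The quotient of $\mathcal H_n$ by the relation $N_n=-q^{-m_+/2}$ is the finite Hecke algebra of type $B_n$ on $N_0,\dots,N_{n-1}$. In this quotient $\theta_n$ is conjugate to $-q^{-m_+/2}N_0$, so its eigenvalues are $\eta q^{-\mu_\eta}$.

The seminormal representations [AK] therefore give pairwise non-isomorphic irreducible $\mathcal H_n$-modules $S_\lambda$, for $|\lambda|=n$, depending continuously on the parameters. The module $S_\lambda$ has a basis of weight vectors indexed by the standard tableaux $T$ of shape $\lambda$. The weight $t_T$ sends $\theta_{n+1-i}$ to $\eta q^{-c}$ if the entry $i$ lies in a box of $\lambda^\eta$ of content $c$.

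If $\mu_+,\mu_->n$, each $S_\lambda$ is a discrete series. The set $\mathcal B$ has as many elements as there are bipartitions of $n$ [OS2, CO]. So, changing signs if necessary, $\mathcal B$ consists of the classes $b_\lambda=\ell(S_\lambda)$, which do not depend on the parameters. Write $\delta_\lambda$ for the family attached to $b_\lambda$. By analyticity, it always has the central character of $S_\lambda$.

**Theorem 3.** The discrete series of $\mathcal H_n$ are the $\delta_\lambda$ with $h(\lambda)=0$. For any $\lambda$, put
$$\pi_\lambda=\lim_{z\downarrow0}\delta_\lambda(\mu_+-z,\ \mu_--z),$$
so that $\pi_\lambda=\delta_\lambda$ when $h(\lambda)=0$. Then $\pi_\lambda=\varepsilon_\lambda\,\mathsf DS_\lambda$, and in $K(\mathcal H_n)$
$$\boxed{\ \pi_\lambda=\varepsilon_\lambda\sum_{\tau\subset\lambda}(-1)^{|\lambda|-|\tau|}\prod_{\eta=\pm}\det\Big(\Delta^{\le}_\eta\big(y_i^\eta(\lambda),\,y_j^\eta(\tau)\big)\Big)_{1\le i,j\le\lambda_1^\eta}\rtimes S_\tau\ } \tag{3}$$
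For the limit $z\uparrow0$, formula (3) holds with "$\le0$" replaced by "$<0$" in the definitions of $\Delta^\le$ and $\varepsilon_\lambda$.

The first sentence is the known classification, which the proof recovers along the way. The new statement is (3).

In [CKK, §§3.4–3.5], the tempered modules treated there are written as explicit alternating sums of modules induced from such limits. So (3) gives closed formulas for those modules too.

### 5.2 Computing $\mathsf DS_\lambda$

**Proposition 5.1.** For all parameters, $\mathsf DS_\lambda$ equals the sum over $\tau$ in (3).

*Proof.* Index matrices by the bipartitions $\tau$ such that each $\tau^\eta$ fits in the smallest rectangle containing $\lambda^\eta$. Say this rectangle has $a$ rows and $a'$ columns. The first $a$ beads and the first $a'$ holes of $\tau^\eta$ are complementary subsets of
$$\Pi_\eta=\{\mu_\eta-a+\tfrac12,\ \dots,\ \mu_\eta+a'-\tfrac12\},$$
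and every $a$-subset arises once as a set of beads.

*Step 1: a triangular system.* In the seminormal basis, the restriction of $S_\kappa$ to $\mathcal H_l^A\otimes\mathcal H_{|\kappa|-l}$ is $\bigoplus_\tau S_{\kappa/\tau}\otimes S_\tau$. Here $S_{\kappa/\tau}$ has a basis of standard skew tableaux. Put $G_{\tau\kappa}=[S_{\kappa/\tau}]\in\mathscr R$ if $\tau\subset\kappa$, and $G_{\tau\kappa}=0$ otherwise. The matrix $G$ is unitriangular.

If the entries $1,\dots,n-l$ of $T$ fill $\tau$, then $\nu_{t_T}(\varpi_l)$ is a positive multiple of $c(\tau)-c(\lambda)$. So by the definition of $\mathsf D$, we have $\mathsf DS_\lambda=\sum_\tau M_\tau\rtimes S_\tau$ with
$$M_\tau=\sum_{p\ge0}(-1)^p\sum_{\substack{\tau=\tau_0\subsetneq\dots\subsetneq\tau_p=\lambda\\ c(\tau_i)\ge c(\lambda)\ \forall i}}G_{\tau_0\tau_1}\cdots G_{\tau_{p-1}\tau_p}.$$
Splitting off the first step of each chain shows that the column vector $M$ satisfies
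$$\begin{aligned}&M_\lambda=1,\\ &M_\tau=0&&\text{if }c(\tau)<c(\lambda),\\ &(GM)_\tau=0&&\text{if }c(\tau)\ge c(\lambda)\text{ and }\tau\ne\lambda.\end{aligned} \tag{4}$$
Since $G$ is unitriangular, (4) has only one solution.

*Step 2: $G$ is a matrix of minors.* Let $g^\eta=(\Delta_\eta(x,y))_{x,y\in\Pi_\eta}$. Then
$$G_{\tau\kappa}=\prod_\eta\det\big(\Delta_\eta(x_i^\eta(\tau),x_j^\eta(\kappa))\big), \tag{5}$$
a product of minors of $g^+$ and $g^-$.

This is the type $A$ determinantal formula of Zelevinsky, Tadić and Lapid–Mínguez [LM]. We recall the reason. In type $A$, classes are determined by their weights, and the weights of a product are the shuffles of the weights of the factors. So the weights on the right of (5) count, with signs, the ways to move the beads of $\tau$ to those of $\kappa$ one step at a time. The ways in which two beads meet cancel in pairs. The remaining ones are the standard tableaux of $\kappa/\tau$.

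*Step 3: factorization.* Write $g^\eta=1+n_>+n_\le$. Here $n_>$ contains the entries with $x<y$ and $x+y>0$, and $n_\le$ contains those with $x<y$ and $x+y\le0$.

The inequalities $x<y<y'$ and $x+y>0\ge y+y'$ are incompatible. Hence $n_>n_\le=0$, and
$$g^\eta=(1+n_>)(1+n_\le).$$
By (5) and the Cauchy–Binet formula, $G=G_>G_\le$, where the two factors are built in the same way from the minors of $1+n_>$ and $1+n_\le$.

Moving a bead from $x$ to $y$ changes $c$ by $(y-x)(x+y)/2$. Expanding the minors, we find:

- if $(G_>)_{\tau\kappa}\ne0$ and $\tau\ne\kappa$, then $c(\tau)<c(\kappa)$;
- if $(G_\le)_{\tau\kappa}\ne0$, then $c(\tau)\ge c(\kappa)$.

The second property passes to $G_\le^{-1}$, which is a polynomial in the unitriangular matrix $G_\le$. Since $G\,G_\le^{-1}=G_>$, column $\lambda$ of $G_\le^{-1}$ satisfies (4). Thus $M_\tau=(G_\le^{-1})_{\tau\lambda}$.

This entry is the product over $\eta$ of the minors of $(1+n_\le)^{-1}$ with rows the beads of $\tau^\eta$ and columns the beads of $\lambda^\eta$. By Jacobi's complementary minor theorem, each such minor is $(-1)^{|\lambda^\eta|-|\tau^\eta|}$ times the minor of $1+n_\le$ with rows the holes of $\lambda^\eta$ and columns the holes of $\tau^\eta$. Since $1+n_\le=(\Delta^\le_\eta(x,y))$, this is the coefficient in (3). ∎

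### 5.3 The corank and the sign

**Lemma 5.2.** Every irreducible tempered module with the central character of $S_\lambda$ has corank $h(\lambda)$. The parameter lies in $\mathcal Q_{b_\lambda}$ if and only if $h(\lambda)=0$.

*Proof.* Suppose first that $h(\lambda)>0$. Then some $\lambda^\eta$ has a bead $x>0$ and a hole $-x$. Move this bead to $-x$, obtaining a smaller bipartition $\kappa$. By Theorem 2(a), there is a nonzero tempered module $\pi'$ with the central character of $S_\kappa$.

The module $\Delta_\eta(-x,x)\rtimes\pi'$ is tempered and has the central character of $S_\lambda$. Its constituents have positive corank. By (F4), this is not the central character of a discrete series. So a discrete series $\delta_\lambda$ can exist only when $h(\lambda)=0$.

Next, take formal symbols $[x]_\eta$, for $x\in\mathbb R$, subject to $[-x]_\eta=-[x]_\eta$ and $[0]_\eta=0$. Attach to a coordinate $\eta q^{-c}$ of a weight the element $[c+\frac12]_\eta-[c-\frac12]_\eta$. This element is unchanged under $c\mapsto-c$. So its sum over all coordinates depends only on the central character.

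Adding boxes one at a time shows that for $S_\lambda$ this sum is $\Phi(\lambda)-\Phi(\emptyset)$, where
$$\Phi(\lambda)=\sum_\eta\sum_{x>0}\big(\mathbf 1[x\text{ is a bead of }\lambda^\eta]+\mathbf 1[-x\text{ is a hole of }\lambda^\eta]\big)\,[x]_\eta .$$
The coefficients of $\Phi(\lambda)$ lie in $\{0,1,2\}$, and exactly $h(\lambda)$ of them equal $2$.

Let $\pi$ be irreducible and tempered, of corank $d$, with the central character of $S_\lambda$. By (F3), it is a summand of $\Delta_1\cdots\Delta_d\rtimes\delta_\kappa$ for some $\kappa$, where the $\Delta_i$ are unitary twists of Steinberg modules. All coordinates of the central character are real, so $\Delta_i=\Delta_{\eta_i}(-u_i,u_i)$ with $u_i>0$. Hence
$$\Phi(\lambda)=\Phi(\kappa)+2\sum_{i=1}^d[u_i]_{\eta_i}.$$
We showed that $h(\kappa)=0$, so the coefficients of $\Phi(\kappa)$ are $0$ or $1$. It follows that $d=h(\lambda)$.

Finally, suppose $h(\lambda)=0$. Then a limit of $\delta_\lambda$ from any adjacent chamber is a sum of discrete series, and it has class $\pm b_\lambda$. By (F5) it is a single discrete series. So the parameter lies in $\mathcal Q_{b_\lambda}$. ∎

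*Proof of Theorem 3.* The first assertion follows from (F6) and Lemma 5.2.

On a chamber $\mathcal C$ of $\mathcal Q_{b_\lambda}$, Theorem 1(c) gives $\delta_\lambda=\epsilon(\mathcal C)\,\mathsf DS_\lambda$. We claim that $\epsilon(\mathcal C)=\varepsilon_\lambda$.

Follow the line $(\mu_+-z,\mu_--z)$ as $z$ increases. For $z\ll0$ we have $\delta_\lambda=S_\lambda$, and both signs are $+1$. By Lemma 5.2, the line leaves $\mathcal Q_{b_\lambda}$ only at the finitely many points where $h(\lambda)>0$.

At such a point, $\epsilon$ changes by the factor $(-1)^{h(\lambda)}$, by Theorem 2(c) and Lemma 5.2. The sign $\varepsilon_\lambda$ changes by the same factor, because exactly $h(\lambda)$ of the numbers $x_i^\eta+y_j^\eta$ change sign. This proves the claim. Together with Proposition 5.1, it proves (3) when $h(\lambda)=0$.

For arbitrary parameters, apply this case at $(\mu_+-z,\mu_--z)$ with $z\neq0$ small. Each inequality $x+y-2z\le0$ is equivalent to $x+y\le0$ if $z>0$, and to $x+y<0$ if $z<0$. All the modules in (3) vary continuously with $z$. Letting $z\to0$ from either side proves the two formulas. The identity $\pi_\lambda=\varepsilon_\lambda\mathsf DS_\lambda$ then follows from Proposition 5.1. ∎

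### 5.4 Weights, Weyl group characters and dimensions

Restrict an $\mathcal H_n$-module $V$ to $\langle N_1,\dots,N_n\rangle$. View it as a $W$-module by Tits' deformation theorem, and tensor with the sign character. Let $\mathrm{Fr}(V)$ be the Frobenius characteristic of the result. It is a symmetric function in two alphabets $\mathbf x,\mathbf y$, where $\mathbf x$ corresponds to the trivial action of the sign changes. Write $h_l$, $e_l$ and $s_\tau$ for the complete, elementary and Schur functions.

**Corollary 4.** Put
$$K_i^\eta=\max\big(0,\lfloor-2y_i^\eta(\lambda)\rfloor\big),\qquad n^\eta_{ij}=(\lambda^\eta)'_i-i+j.$$
Then
$$\mathrm{ch}\,\pi_\lambda=\varepsilon_\lambda\sum_{T}(-1)^{|D(t_T)|}\sum_{\mathrm{Des}(w)=D(t_T)}[w\,t_T],$$
$$\mathrm{Fr}(\pi_\lambda)=\varepsilon_\lambda\prod_\eta\det\Big(\sum_{l=0}^{K_i^\eta}(-1)^l\,h_l(\mathbf x,\mathbf y)\,e_{n_{ij}^\eta-l}(\mathbf x)\Big),$$
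$$\dim\pi_\lambda=\varepsilon_\lambda\,n!\,\prod_\eta\det\Big(\sum_{l=0}^{K_i^\eta}\frac{(-2)^l}{l!\,(n_{ij}^\eta-l)!}\Big).$$
Here $T$ runs over the standard tableaux of shape $\lambda$, and the determinants have size $\lambda_1^\eta$. Terms with $l>n_{ij}^\eta$ are zero.

*Proof.* The first formula is Theorem 1(d) applied to $\pi_\lambda=\varepsilon_\lambda\mathsf DS_\lambda$.

For the second, induction gives
$$\mathrm{Fr}(\Delta_\eta(y,y+l)\rtimes V)=h_l(\mathbf x,\mathbf y)\,\mathrm{Fr}(V).$$
Also $\mathrm{Fr}(S_\tau)=s_{\tau^+}(\mathbf x)\,s_{\tau^-}(\mathbf x)$, and the dual Jacobi–Trudi identity reads
$$s_{\tau^\eta}=\det\big(e_{\,y^\eta_j(\emptyset)-y^\eta_i(\tau)}\big).$$
Apply $\mathrm{Fr}$ to (3). Absorb the sign $(-1)^{|\lambda|-|\tau|}$ by multiplying each entry $\Delta^\le_\eta(y,y+l)$ by $(-1)^l$. The sum over $\tau^\eta$ is then the Cauchy–Binet expansion of the stated determinant, because $\Delta^\le_\eta(y_i^\eta,y_i^\eta+l)\ne0$ exactly for $0\le l\le K_i^\eta$.

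For the third, specialize $h_l(\mathbf x,\mathbf y)\mapsto2^l/l!$ and $e_l(\mathbf x)\mapsto1/l!$. This sends $\mathrm{Fr}(V)$ to $\dim V/n!$. ∎

**Example.** Take $\lambda=((2,2,2),\emptyset)$ and $m_+=m_-=m$. For $\frac12<m<1$ we have $(K_1,K_2)=(3,1)$ and $\varepsilon_\lambda=-1$, so
$$\dim\delta_\lambda=-6!\,\det\begin{pmatrix}-1/6&-5/8\\-3/2&-5/6\end{pmatrix}=575 .$$
The five chambers give the following dimensions.

| range of $m$ | $m<0$ | $(0,\frac12)$ | $(\frac12,1)$ | $(1,\frac32)$ | $m>\frac32$ |
|---|---|---|---|---|---|
| $\dim\delta_\lambda$ | 5 | 155 | 575 | 115 | 5 |

These agree with the dimensions of the $W$-characters computed inductively in [CKK, §3.5].
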